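\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic dimension of bounded geometry spaces excluding a fat minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fat minors are the large-scale counterpart of graph minors.
Graphs that exclude a fixed minor have asymptotic dimension at most $2$, and a central problem of coarse graph theory is whether excluding a fat minor has the same effect.

We prove that it does for graphs of bounded degree.
The bound $2$ is optimal, and it does not depend on the excluded graph, on the fatness, or on the degree.
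More generally, if a graph of arbitrary degree or a geodesic space excludes a fat minor, then each of its subspaces of bounded geometry has asymptotic dimension at most $2$.
In particular, a complete Riemannian manifold with Ricci curvature bounded below and asymptotic dimension at least $3$ contains every finite graph as an arbitrarily fat minor.
The proof uses neither the Graph Minor Structure Theorem nor the Grid Minor Theorem.
\end{abstract}

\section{Introduction}

Which properties of a space force the graphs drawn in it to have low dimension at large scales?
Liu and Norin \cite{LN26} gave one answer: intersection graphs of space-filling families in a space of Assouad-Nagata dimension $n$ have asymptotic dimension at most $n+1$.
Their hypothesis is itself a bound on dimension.
Another answer is combinatorial: Bonamy et al.\ \cite{BBEGLPS} proved that graphs excluding a fixed minor have asymptotic dimension at most $2$.
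Here the conclusion is invariant under quasi-isometries, while the hypothesis can be destroyed by local changes.
This paper studies the invariant version of that hypothesis.

We begin with the definitions.
Let $X$ be a metric space, in which infinite distances are allowed, and let $r>0$.
An \emph{$r$-chain} is a finite sequence of points in which consecutive points are at distance at most $r$.
A set is \emph{$r$-connected} if any two of its points are joined by an $r$-chain inside it, and the \emph{$r$-components} of a set are its maximal $r$-connected subsets.
Given a coloring of $X$, a \emph{monochromatic $r$-component} is an $r$-component of a color class.

The \emph{asymptotic dimension} of $X$, due to Gromov \cite{G93}, is the least $n$ for which there is a function $f$ such that, for every $r>0$, some $(n+1)$-coloring of $X$ has all monochromatic $r$-components of diameter at most $f(r)$.
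For a class of spaces, one function $f$ must serve all members.
Graphs may be infinite and carry the shortest-path metric.

A \emph{host} is a graph or a geodesic metric space.
Let $H$ be a finite graph and let $K>0$.
A host has a \emph{$K$-fat $H$ minor} if it contains connected sets $B_v$ for $v\in V(H)$ and paths $P_e$ for $e\in E(H)$ such that
\begin{itemize}
\item $P_{uv}$ has one end in $B_u$ and the other in $B_v$, and
\item any two of these objects are at distance at least $K$, except for the pairs $B_v,P_e$ in which $v$ is an end of $e$.
\end{itemize}
This notion comes from \cite{FP21,BBEGLPS} and was developed by Georgakopoulos and Papasoglu \cite{GP25}.
Having a $K$-fat $H$ minor for every $K$ is invariant under quasi-isometries.

\subsection{Graphs of bounded degree}

Bonamy et al.\ \cite{BBEGLPS} asked whether excluding a fat minor bounds the asymptotic dimension.
In view of their theorem, the sharp form of the question is the following.

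\begin{question}\label{q:main}
For every finite graph $H$ and every $K>0$, does the class of graphs with no $K$-fat $H$ minor have asymptotic dimension at most $2$?
\end{question}

A positive answer would follow if such graphs were uniformly quasi-isometric to graphs excluding a fixed minor.
This approach fails.
Davies, Hickingbotham, Illingworth and McCarty \cite{DHIM} showed that the excluded minor cannot always be $H$, and Albrechtsen and Davies \cite{AD25} showed that in general no excluded minor works.

The closest earlier result is due to Hickingbotham \cite{H25}, who obtained the bound $2$ for classes of bounded degree that are also closed under taking induced subgraphs.
Such a class excludes an induced minor, which is again a condition that local changes can destroy.
For example, the Cartesian product of the infinite square grid with a three-vertex path has no $3$-fat $K_5$ minor, yet it contains every finite graph as an induced minor.
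Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW} proved that the dimension is finite, with no assumption on degrees, when a planar graph is excluded as a fat minor or a string graph is excluded as an induced minor.
Neither paper covers, for instance, the cubic graphs with no $K$-fat $K_5$ minor.

We answer Question~\ref{q:main} for all graphs of bounded degree.

\begin{theorem}\label{t:degree}
For every finite graph $H$ and all $K,\Delta>0$, the class of graphs of maximum degree at most $\Delta$ with no $K$-fat $H$ minor has asymptotic dimension at most $2$.
\end{theorem}

The bound is attained for every non-planar $H$ and all $K\ge1$ and $\Delta\geq 3$; see Section~\ref{s:tight}.
We do not settle Question~\ref{q:main} for graphs of arbitrary degree.
What we can prove about such graphs is described next.

\subsection{Subspaces of bounded geometry}

A metric space has \emph{bounded geometry} if for every $r$ there is a finite upper bound on the number of points in a ball of radius $r$.
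Our main result places no restriction on the host other than the excluded fat minor.
It also bounds the number of points of a monochromatic component, not only its diameter.

\begin{theorem}\label{t:main}
For every finite graph $H$ and every integer $D\ge2$, there exists $C$ such that the following holds.
Let $M$ be a host with no $K$-fat $H$ minor, and let $r\ge K$.
Let $X\subseteq M$ be such that every point of $X$ is within distance $4r$ of at most $D$ points of $X$.
Then $X$ has a $3$-coloring in which every monochromatic $r$-component has at most $C$ points.

Consequently, every subspace of $M$ of bounded geometry has asymptotic dimension at most~$2$.
\end{theorem}

An $r$-connected set with at most $C$ points has diameter at most $Cr$, and a coloring that works for $r=K$ also works for smaller $r$.
This explains the last sentence of Theorem~\ref{t:main}.
Taking $X$ to be the vertex set and $D=(\Delta+1)^{\lceil 4r\rceil}$, with $\Delta$ a positive integer, gives Theorem~\ref{t:degree}.
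The same choice extends to fat minors the theorem of Liu and Oum \cite{LO18} that graphs of bounded degree excluding a minor are $3$-colorable with bounded clustering.

The image of a graph of bounded degree under a coarse embedding has bounded geometry and the same asymptotic dimension.
In a complete Riemannian manifold with Ricci curvature bounded below, a maximal $1$-separated set has bounded geometry by the Bishop--Gromov inequality, and it has the same asymptotic dimension as the manifold.
So Theorem~\ref{t:main} has the following consequence.

\begin{corollary}\label{c:embed}
In each of the following cases, $M$ has a $K$-fat $H$ minor for every finite graph $H$ and every $K>0$.
\begin{enumerate}
\item $M$ is a host into which some graph of bounded degree and asymptotic dimension at least $3$ coarsely embeds.
\item $M$ is a complete Riemannian manifold of asymptotic dimension at least $3$ whose Ricci curvature is bounded below.
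\end{enumerate}
\end{corollary}

We also obtain a nerve-type statement in which the dimension hypothesis of \cite{LN26} is replaced by an excluded fat minor, at the price of restricting the sizes of the sets.
As in \cite{LN26}, a family of bounded sets is \emph{$f$-space-filling} if, for all $r,s>0$, no ball of radius $r$ meets more than $f(r/s)$ pairwise disjoint members of diameter at least $s$.

\begin{corollary}\label{c:nerve}
Let $M$ be a host with no $K$-fat $H$ minor, let $b\geq1$, and let $f$ be a function.
The class of intersection graphs of $f$-space-filling families of subsets of $M$ with diameters in $[1,b]$ has asymptotic dimension at most $2$.
\end{corollary}

The extra dimension in the theorem of Liu and Norin is realized by stacking copies of the ambient space at all scales.
A similar phenomenon is the main obstacle here.
We first divide $X$ into layers so that any bounded number of consecutive layers has almost quadratic growth.
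Each layer is then two-dimensional, but the stack of layers could still be three-dimensional, as it is for hyperbolic $3$-space.
To rule this out, we separate the layers by walls that are one-dimensional.
We bend each wall up and down near the few places where three colors meet.
If none of many prescribed ways of bending works, then the obstructing paths form a fat minor.

Three ingredients are adapted from earlier work.
Sampling paths from a multicommodity flow to obtain separators goes back to \cite{BLR10,M14}; it was applied to induced minors in \cite{KL24} and to fat minors in \cite{BLPP}.
The fractional charging in Lemma~\ref{l:layer} is modeled on online covering algorithms \cite{AAABN}.
Lemma~\ref{l:partition} is a form of Papasoglu's argument with minimal separating sets \cite{P23}.

\subsection{Organization}

Section~\ref{s:prelim} reduces the results above to a statement about finite metric spaces, Theorem~\ref{t:tame}.
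Section~\ref{s:layer} constructs the layering.
Section~\ref{s:color} derives Theorem~\ref{t:tame} from a key lemma on walls, which is proved in Section~\ref{s:wall}.
Section~\ref{s:tight} discusses optimality.

\section{Preliminaries}\label{s:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$.
For a graph $J$, let $B_J(v,R)$ be the set of vertices at distance at most $R$ from $v$ in $J$.
We say that $J$ has \emph{growth $(A,d)$} if $|B_J(v,R)|\le AR^d$ for every vertex $v$ and every real $R\ge1$.
Subgraphs inherit this property.
An integer-valued function on $V(J)$ is \emph{$k$-Lipschitz} if its values at the ends of each edge differ by at most $k$.
The phrase ``$s$-component in $J$'' refers to the metric of $J$.

We use two classical theorems.
The first is the approximate max-flow min-cut theorem for uniform multicommodity flows.
For a graph $J$ with $n\ge2$ vertices, let $\alpha(J)$ be the minimum, over all $U\subseteq V(J)$ with $0<|U|\le n/2$, of the number of edges leaving $U$ divided by $|U|$.

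\begin{theorem}[Leighton and Rao \cite{LR99}]\label{t:LR}
There is a constant $c_0$ with the following property.
If $J$ is a connected graph with $n\ge2$ vertices, then one can assign to each ordered pair $(u,v)$ of vertices a probability distribution on the paths from $u$ to $v$ so that the following holds.
If $u$ and $v$ are independent uniformly random vertices and $P$ is drawn from the distribution for $(u,v)$, then each edge lies on $P$ with probability at most $c_0\log n/(\alpha(J)n)$.
\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{t:KST}
For every $t\ge2$ there exists $c_t$ such that every graph with $n$ vertices and no $K_{t,t}$ subgraph has at most $c_tn^{2-1/t}$ edges.
\end{theorem}

We will find fat minors through the following configuration.
An \emph{$\ell$-weave of order $t$} in a metric space consists of points $a_1,\dots,a_t,b_1,\dots,b_t$ and $\ell$-chains $P_{ij}$ from $a_i$ to $b_j$, for $i,j\in[t]$, such that $P_{ij}$ and $P_{i'j'}$ are at distance more than $2\ell$ whenever $i\ne i'$ and $j\ne j'$.

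\begin{lemma}\label{l:weave}
For every finite graph $H$ there exists $t\ge2$ such that, for every $\ell>0$, every host containing an $\ell$-weave of order $t$ has an $\ell$-fat $H$ minor.
\end{lemma}

\begin{proof}
We may assume that $H$ is complete and has at least two vertices.
Let $F$ be obtained from $H$ by subdividing each edge three times, and let $t=|V(F)|$.
Since $F$ is bipartite, we can regard it as a subgraph of $K_{t,t}$, so that each edge $e$ of $F$ corresponds to a chain of the weave.
Join consecutive points of this chain by geodesics, and call the resulting connected set $Q_e$.
Every point of $Q_e$ is within distance $\ell/2$ of the chain.
Hence $Q_e$ and $Q_{e'}$ are at distance more than $\ell$ if $e$ and $e'$ have no common end.

For $v\in V(H)$, let $B_v$ be the union of the sets $Q_e$ over the edges $e$ of $F$ at $v$.
If $uv\in E(H)$ corresponds to the path $uabcv$ of $F$, let $P_{uv}$ be a path from $B_u$ to $B_v$ inside $Q_{ab}\cup Q_{bc}$.
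Whenever two of these objects are required to be far apart, the edges of $F$ used for one have no end in common with those used for the other.
So they form an $\ell$-fat $H$ minor.
\end{proof}

A metric space is \emph{$(t,D)$-tame} if every ball of radius $4$ has at most $D$ points, and there is no $1$-weave and no $2$-weave of order $t$.

\begin{theorem}\label{t:tame}
For all integers $t,D\ge2$, there exists $C$ such that every finite $(t,D)$-tame metric space has a $3$-coloring in which every monochromatic $1$-component has at most $C$ points.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Theorem~\ref{t:tame}]
Take $t$ from Lemma~\ref{l:weave} and $C$ from Theorem~\ref{t:tame}.
Since $r\ge K$, the host $M$ has no $r$-weave and no $2r$-weave of order $t$.
So every finite subset of $X$ is $(t,D)$-tame once distances are divided by $r$.
A coloring has the required property if and only if no $r$-connected set of $C+1$ points is monochromatic.
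Each such constraint involves finitely many points, so the theorem follows by compactness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nerve} assuming Theorem~\ref{t:main}]
Let $\F$ be such a family, let $G$ be its intersection graph, and let $\ell$ be a positive integer.
Choose a maximal subfamily $\F_0$ of pairwise disjoint sets, and a point $p_T\in T$ for each $T\in\F_0$.
A ball of radius $\rho$ contains at most $f(\rho)$ of these points.
Color them by Theorem~\ref{t:main} with $r=\max\{K,(\ell+3)b\}$.

For each $S\in\F$, choose $T(S)\in\F_0$ meeting $S$, and give $S$ the color of $p_{T(S)}$.
If $\dist_G(S,S')\le\ell$, then $\dist_G(T(S),T(S'))\le\ell+2$, so $p_{T(S)}$ and $p_{T(S')}$ are within distance $r$.
Hence $T(\cdot)$ takes at most $C$ values on a monochromatic $\ell$-component in $G$, and that component has diameter at most $C(\ell+2)$.
\end{proof}

For a metric space $X$, let $\Gamma(X)$ be the graph on $X$ in which distinct points are adjacent when their distance is at most $2$.
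Every $1$-connected subset of $X$ induces a connected subgraph of $\Gamma(X)$, and every path of $\Gamma(X)$ is a $2$-chain.
If $X$ is $(t,D)$-tame, then $\Gamma(X)$ has maximum degree less than $D$.
From now on, $1$-chains and $1$-components always refer to the metric of $X$.

\section{Separators and layerings}\label{s:layer}

We first show that tame spaces can be broken into small pieces almost as cheaply as planar graphs.

\begin{lemma}\label{l:sep}
For all integers $t,D\ge2$ and every real $d>2$, there exists $c$ such that the following holds.
Let $X$ be a finite $(t,D)$-tame space, let $Y\subseteq X$, and let $m\ge1$.
Then there exists $S\subseteq Y$ with $|S|\le cm^{-1/d}|Y|$ such that every component of $\Gamma(X)[Y-S]$ has at most $m$ vertices.
\end{lemma}

\begin{proof}
We start by bounding the expansion of subgraphs.

\medskip
\noindent{\bf Claim 1:} There exists $c_1=c_1(t,D,d)$ such that $\alpha(J)\le c_1n^{-1/d}$ for every subgraph $J$ of $\Gamma(X)$ with $n\ge2$ vertices.

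\noindent{\bf Proof of Claim 1:}
We may assume that $J$ is connected.
Write $\alpha=\alpha(J)$, and note that $\alpha\le D$.
The random path in Theorem~\ref{t:LR} contains a given vertex only if it starts there or uses an edge at that vertex.
This has probability at most
$$\frac1n+\frac{Dc_0\log n}{\alpha n}\le p:=\frac{(c_0+1)D\log n}{\alpha n}.$$
Choose $a_1,\dots,a_t,b_1,\dots,b_t\in V(J)$ independently and uniformly, and then draw the paths $P_{ij}$ independently from the distributions for $(a_i,b_j)$.
If $i\ne i'$ and $j\ne j'$, then $P_{ij}$ and $P_{i'j'}$ are independent.
At most $nD$ ordered pairs of vertices of $J$ are within distance $4$ in $X$, so these two paths come within distance $4$ with probability at most $nDp^2$.
As $X$ has no $2$-weave of order $t$, we must have $t^4nDp^2\ge1$.
Thus $\alpha\le(c_0+1)t^2D^{3/2}n^{-1/2}\log n$, and the claim follows because $d>2$.
$\Box$
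\medskip

Begin with the partition of $Y$ into one part.
While some part has $n>m$ vertices, use Claim 1 to split from it a non-empty set $U$ with $|U|\le n/2$ that sends at most $c_1n^{-1/d}|U|$ edges to the rest of the part.
Mark these edges, and charge $c_1n^{-1/d}$ to each vertex of $U$.
The part containing a vertex is at least halved each time that vertex is charged.
So each vertex is charged at most $c_1m^{-1/d}/(1-2^{-1/d})$ in total.
Let $S$ consist of one end of each marked edge.
\end{proof}

Separators of this size do not prevent exponential growth, as trees show.
The next lemma confines such growth to a single direction.

\begin{lemma}\label{l:layer}
For all integers $t,D,w\ge2$ and every $\eps>0$, there exists $A\ge1$ such that the following holds.
If $X$ is a finite $(t,D)$-tame space, then there is a $1$-Lipschitz function $h$ on $\Gamma(X)$ such that, for every integer $i$, the subgraph induced by $\{v:i\le h(v)<i+w\}$ has growth $(A,2+\eps)$.
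\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma(X)$ and $d=2+\eps/2$, and take $c$ from Lemma~\ref{l:sep}.
Let $\theta=2D$ and $\eta=1/(4\theta^w)$.
For $k\ge0$, put $m_k=\lceil A_02^{(2+\eps)k}\rceil$, where $A_0\geq1$ is so large that
\begin{equation}\label{e:eta}
\sum_{k\ge0}2^{k+3}c\,m_k^{-1/d}\le\eta.
\end{equation}
This is possible since $2+\eps>d$.

We construct $h$ by a process which also maintains a function $x_{i,k}:X\to\mathbb{R}_{\ge0}$ for all integers $i,k\ge0$.
Initially $h$ and all $x_{i,k}$ are zero.
At each moment, $\Gamma_i$ denotes the subgraph induced by $\{v:i\le h(v)<i+w\}$.
While there are $i,k\ge0$ and $v\in V(\Gamma_i)$ with $|B_{\Gamma_i}(v,2^k)|\ge2m_k$, we perform the following \emph{$(i,k)$-step}.
\begin{itemize}
\item Choose $2m_k$ vertices of this ball, and a shortest path in $\Gamma_i$ from $v$ to each of them.
\item For every vertex $u$, increase $x_{i,k}(u)$ by the fraction of these paths that contain $u$.
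\item If $x_{i,k}(u)$ has now reached or passed $1$, say that $u$ is \emph{promoted from $i$}, and replace $h(y)$ by $\max\{h(y),\,i+w-\dist_\Gamma(u,y)\}$ for every vertex $y$.
\end{itemize}
The function $h$ remains $1$-Lipschitz and never decreases.
A vertex promoted from $i$ never returns to $\Gamma_i$, so $x_{i,k}\le2$ at all times.

Consider the state after any number of steps.
Let $V_i=\{v:h(v)\ge i\}$ and $n_i=|V_i|$.

\medskip
\noindent{\bf Claim 1:} At most $\eta n_i$ vertices have been promoted from $i$.

\noindent{\bf Proof of Claim 1:}
Fix $k$, and let $S$ be given by Lemma~\ref{l:sep} for $Y=V_i$ and $m=m_k$.
Since $h$ never decreases, every path used in an $(i,k)$-step so far lies in $V_i$.
In one such step, the paths avoiding $S$ end at distinct vertices of a single component of $\Gamma[V_i-S]$.
So at least half of the $2m_k$ paths meet $S$, and the step increases $\sum_{u\in S}x_{i,k}(u)$ by at least $1/2$.
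Hence there have been at most $4|S|$ such steps.
Each of them increases $\sum_{u\in X}x_{i,k}(u)$ by at most $2^k+1\le2^{k+1}$.
Therefore at most $2^{k+3}|S|\le2^{k+3}c\,m_k^{-1/d}n_i$ vertices $u$ satisfy $x_{i,k}(u)\ge1$.
Now sum over $k$ and use \eqref{e:eta}.
$\Box$
\medskip

If $j\ge1$, then every vertex of $V_j$ is within distance $i+w-j$ of a vertex promoted from $i$, for some $i\geq0$ with $i+w\ge j$.
A ball of integer radius $R$ in $\Gamma$ has at most $D^R$ vertices.
So Claim 1 gives
$$\sum_{j\ge1}\theta^jn_j\le\sum_{i\ge0}\eta n_i\sum_{j=1}^{i+w}\theta^jD^{i+w-j}\le2\eta\theta^w\sum_{i\ge0}\theta^in_i=\frac{n_0}2+\frac12\sum_{j\ge1}\theta^jn_j.$$
These sums are finite, so $\sum_{j\ge1}\theta^jn_j\le|X|$.
In particular, $h\le\log|X|$ throughout the process.
Each step promotes its central vertex $v$ and thus strictly increases $h(v)$.
Hence the process terminates.

At the end, $|B_{\Gamma_i}(v,2^k)|<2m_k\le4A_02^{(2+\eps)k}$ for all $i,k\ge0$ and $v\in V(\Gamma_i)$.
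For $i<0$, the graph $\Gamma_i$ is a subgraph of $\Gamma_0$.
Rounding radii up to powers of $2$ proves the lemma with $A=2^{4+\eps}A_0$.
\end{proof}

\section{Coloring layers and walls}\label{s:color}

Graphs of almost quadratic growth have asymptotic dimension at most $2$ by a theorem of Papasoglu \cite{P23}.
We need a version in which the components of the third color have few vertices.

\begin{lemma}\label{l:partition}
Let $0<\eps<1/4$ and $A\ge1$, and let $s$ be a positive integer with $27As^{2+4\eps}\le s^3$.
If $J$ is a finite graph with growth $(A,2+\eps)$, then $V(J)$ has a partition $(U_1,U_2,U_3)$, possibly with empty parts, such that
\begin{enumerate}
\item every $s$-component in $J$ of each of $U_1,U_2,U_3$ has diameter at most $6s^4$ in $J$, and
\item every $s$-component in $J$ of $U_3$ has at most $27As^{2+4\eps}$ vertices.
\end{enumerate}
\end{lemma}

Note that the condition on $s$ holds for all sufficiently large $s$.

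\begin{proof}
All distances in this proof are taken in $J$.
Let $\ell=s^4$.
For $Y\subseteq V(J)$, let $Z(Y)$ be a smallest subset of $Y$ such that every $s$-component of $Y-Z(Y)$ has diameter at most $6\ell$.

\medskip
\noindent{\bf Claim 1:} $|Z(Y)\cap B_J(v,a)|\le s^{-3}|Y\cap B_J(v,a+\ell)|$ for all $v\in V(J)$ and $a\in\{\ell,2\ell\}$.

\noindent{\bf Proof of Claim 1:}
Among the $s^3$ disjoint sets $B_J(v,a+(k+1)s)-B_J(v,a+ks)$ with $0\le k<s^3$, choose one, say $L$, containing the fewest vertices of $Y$.
Let $Z'=(Z(Y)-B_J(v,a))\cup(Y\cap L)$.
An $s$-chain avoiding $L$ cannot pass from one side of $L$ to the other.
So each $s$-component of $Y-Z'$ is either contained in $B_J(v,3\ell)$ or is an $s$-connected subset of $Y-Z(Y)$.
In both cases its diameter is at most $6\ell$.
Hence $|Z'|\ge|Z(Y)|$, which gives $|Z(Y)\cap B_J(v,a)|\le|Y\cap L|$ and proves the claim.
$\Box$
\medskip

Let $Z_1=Z(V(J))$ and $Z_2=Z(Z_1)$.
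Put $U_1=V(J)-Z_1$, $U_2=Z_1-Z_2$ and $U_3=Z_2$.
Two applications of Claim 1 show that, for every vertex $v$,
$$|U_3\cap B_J(v,\ell)|\le s^{-6}|B_J(v,3\ell)|\le m:=27As^{2+4\eps}.$$
An $s$-component of $U_3$ with more than $m$ vertices would contain an $s$-connected set of $\lfloor m\rfloor+1$ vertices.
That set would have diameter at most $ms\le\ell$, a contradiction.
This proves Statement 2, and with it Statement 1 for $U_3$.
Statement 1 holds for $U_1$ and $U_2$ by construction.
\end{proof}

The key lemma says that a level set of a Lipschitz function can be moved by a bounded amount so that two colors suffice for it.
The bound on the movement is an absolute constant, although $A$ is arbitrary.

\begin{lemma}\label{l:wall}
Let $t\ge2$ be an integer, let $\eps=1/(16t)$, and let $A\ge1$.
There exists a positive integer $b$ such that the following holds.
Let $X$ be a finite metric space with no $1$-weave of order $t$.
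Let $J$ be an induced subgraph of $\Gamma(X)$ with growth $(A,2+\eps)$, and let $g$ be a $1$-Lipschitz function on $J$.
Then there is a $1$-Lipschitz function $\zeta:V(J)\to\{0,1,\dots,7\}$ such that the set
$$W=\{v\in V(J):0\le g(v)-\zeta(v)\le5\}$$
has a partition $(W',W'')$ in which every $1$-component of $W'$ and of $W''$ has at most $b$ points.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:tame} assuming Lemma~\ref{l:wall}]
Let $\eps=1/(16t)$.
Take $A$ from Lemma~\ref{l:layer} with $w=27$, and then take $b$ from Lemma~\ref{l:wall}.
Choose an integer $s\ge b+1$ with $27As^{2+4\eps}\le s^3$, and put $C=A(8s^4)^3$.

Let $X$ be a finite $(t,D)$-tame space, let $\Gamma=\Gamma(X)$, and let $h$ be given by Lemma~\ref{l:layer}.
For every integer $k$, let $J_k$ be the subgraph of $\Gamma$ induced by $\{v:14k-1\le h(v)\le14k+13\}$.
Apply Lemma~\ref{l:wall} to $J_k$ and $g=h-14k$, obtaining $\zeta_k$ and the \emph{wall} $W_k$ with its partition $(W_k',W_k'')$.
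The function $\psi_k=h-14k-\zeta_k$ is $2$-Lipschitz on $J_k$, and $W_k=\{v\in V(J_k):0\le\psi_k(v)\le5\}$.
We have $14k\le h\le14k+12$ on $W_k$, so distinct walls are disjoint and no edge joins them.

Say that $v$ is \emph{below} $W_k$ if $h(v)<14k$, or if $v\in V(J_k)$ and $\psi_k(v)<0$.
Say that $v$ is \emph{above} $W_k$ if $h(v)>14k+12$, or if $v\in V(J_k)$ and $\psi_k(v)>5$.
Each vertex is in exactly one of the three positions: below, in, or above $W_k$.
Vertices below $W_k$ have $h\le14k+6$ and vertices above it have $h\ge14k+6$.
So an edge joining vertices in different positions lies in $J_k$.
It follows that
\begin{itemize}
\item[(i)] no edge joins a vertex below $W_k$ to a vertex above $W_k$; moreover, a vertex of $W_k$ has $\psi_k\le1$ if it has a neighbor below $W_k$, and has $\psi_k\ge4$ if it has a neighbor above $W_k$.
\end{itemize}

Let $R_k$ be the set of vertices above $W_k$ and below $W_{k+1}$.
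The sets $W_k$ and $R_k$, for $k\in\Z$, partition $X$.
Let $S_k$ be the subgraph of $\Gamma$ induced by $\{v:14k\le h(v)\le14k+26\}$.
It contains $W_k\cup R_k\cup W_{k+1}$ and has growth $(A,2+\eps)$.
Apply Lemma~\ref{l:partition} to $S_k$ and $s$, and give color $a$ to the vertices of $R_k\cap U_a$ for each $a\in[3]$.
Color $W_k$ according to the following table.
$$\begin{array}{c|ccc}
 &\psi_k\in\{0,1\}&\psi_k\in\{2,3\}&\psi_k\in\{4,5\}\\ \hline
W_k'&1&3&3\\
W_k''&2&2&1
\end{array}$$

\noindent{\bf Claim 1:} A monochromatic $1$-connected subset of $W_k$ has at most $b$ points, and it does not contain both a point with $\psi_k\le1$ and a point with $\psi_k\ge4$.

\noindent{\bf Proof of Claim 1:}
Since $\psi_k$ is $2$-Lipschitz, no edge joins the two entries of the table that have color $1$.
So, whatever its color, the set lies in one row of the table and misses the first or the last column.
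$\Box$
\medskip

Let $Q$ be a monochromatic $1$-component of $X$.
If $Q$ meets no $R_k$, then it lies in one wall, and $|Q|\le b\le C$.
So suppose that $Q$ meets $R_k$.
By (i) and Claim 1, $Q$ does not contain points on both sides of any wall.
Hence $Q\subseteq W_k\cup R_k\cup W_{k+1}$.

Each $1$-component of $Q-R_k$ lies in one wall and so has at most $b$ points.
Thus, in the metric of $S_k$, the set $Q\cap R_k$ is $(b+1)$-connected, and every point of $Q$ is within distance $b$ of it.
Since $s\ge b+1$ and $Q\cap R_k$ is contained in one of the sets $U_a$, Lemma~\ref{l:partition} shows that $Q$ has diameter at most $6s^4+2b\le8s^4$ in $S_k$.
The growth bound for $S_k$ now gives $|Q|\le C$.
\end{proof}

\section{Proof of Lemma~\ref{l:wall}}\label{s:wall}

Lemma~\ref{l:partition} colors $J$ with three colors, and we want to save one color on the wall.
On a component of $U_3$, we use the distance to $U_1$, the distance to $U_2$ and the function $g$ as three coordinates.
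In this coordinate space we lay out a copy of $K_{N,N}$ made of tubes that pass over one another.
The component has too few vertices to contain a path through every tube, and we will make the wall follow a tube that contains no such path.

We first describe the tubes.
Fix an integer $N\ge2$, and let $L=6N+10$, so that $NL\le16N^2$.
For $i,j\in[N]$ and $x\in\Z$, write $u=x-(i-1)L$ and define
$$y_{ij}(x)=\min\{3N+3j,\ 3i+\max\{0,u-7\}\},\qquad z_i(x)=\max\{0,\ \min\{7,u,L-u\}\}.$$
Both functions change by at most $1$ when $x$ changes by $1$.
We have $3\le y_{ij}\le6N$, with $y_{ij}(0)=3i$ and $y_{ij}(NL)=3N+3j$.
Also, $z_i$ vanishes outside the open interval $((i-1)L,iL)$.
Let
$$T_{ij}=\{(x,y,z)\in\Z^3:\ 0\le y-y_{ij}(x)\le1,\ \ 0\le z-z_i(x)\le5\}.$$
Thus $T_{ij}$ runs along the track $y=3i$, rises, moves sideways to the track $y=3N+3j$, and descends again.

\begin{lemma}\label{l:tubes}
If $i\ne i'$ and $j\ne j'$, then any two points $(x,y,z)\in T_{ij}$ and $(x',y',z')\in T_{i'j'}$ differ by at least $2$ in some coordinate.
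\end{lemma}

\begin{proof}
Assume that $|x-x'|\le1$.
If $y_{ij}(x)\in\{3i,3N+3j\}$ and $y_{i'j'}(x')\in\{3i',3N+3j'\}$, then these two values are distinct multiples of $3$, so $|y-y'|\ge2$.
Otherwise, by symmetry, we may assume that $3i<y_{ij}(x)<3N+3j$.
Then $8\le x-(i-1)L\le6N+3=L-7$.
Hence $z_i(x)=7$ and $(i-1)L\le x'\le iL$, and the latter implies $z_{i'}(x')=0$.
So $z\ge7$ and $z'\le5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wall}]
Let $A'=108\cdot40^3A$, and take $c_t$ from Theorem~\ref{t:KST}.
Choose $N\ge2$ so large that $s=40N^2$ satisfies $27As^{2+4\eps}\le s^3$ and
\begin{equation}\label{e:N}
c_t\left(A'N^{1+\frac1{2t}}\right)^{2-\frac1t}<N^2.
\end{equation}
This is possible because $(1+\frac1{2t})(2-\frac1t)=2-\frac1{2t^2}$.
Let $b=\lceil A(7s^4)^3\rceil$.

Let $X$, $J$ and $g$ be given.
Take $(U_1,U_2,U_3)$ from Lemma~\ref{l:partition}, applied to $J$ and $s$.
For $k\in\{1,2\}$, let
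$$\varphi_k(v)=\min\{s,\dist_J(v,U_k)\}\qquad\text{and}\qquad F_k=\{v\in V(J):\varphi_k(v)\le19N^2\}.$$
The functions $\varphi_k$ are $1$-Lipschitz.
If two vertices of $F_k$ are adjacent, then their nearest vertices in $U_k$ are within distance $38N^2+1\le s$ of each other.
So every component of $J[F_k]$ has diameter at most $6s^4+38N^2\le7s^4$ in $J$.
Together with Statement 2 of Lemma~\ref{l:partition}, this shows that
\begin{itemize}
\item[(i)] every component of $J[F_1]$, of $J[F_2]$ and of $J[U_3]$ has at most $b$ vertices.
\end{itemize}

Fix the vertex set $Q$ of a component of $J[U_3]$.
Since $8\eps=\frac1{2t}$, we have
$$|Q|\le27As^{2+4\eps}\le27\cdot40^3AN^{4+\frac1{2t}}.$$
For $x_0,y_0\in\{N^2+1,\dots,2N^2\}$ and $v\in Q$, define
$$x(v)=\varphi_1(v)-x_0,\qquad y(v)=\varphi_2(v)-y_0,\qquad\pi(v)=(x(v),y(v),g(v)).$$
Call $v\in Q$ a \emph{terminal} if $(x(v),y(v))$ is one of the $4N$ points $(0,3i+\delta)$ and $(NL,3N+3j+\delta)$, where $i,j\in[N]$ and $\delta\in\{0,1\}$.
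Each vertex is a terminal for at most $4N$ of the $N^4$ choices of $(x_0,y_0)$.
So we can fix $(x_0,y_0)$ such that
\begin{itemize}
\item[(ii)] $Q$ contains at most $4N|Q|/N^4\le A'N^{1+\frac1{2t}}$ terminals.
\end{itemize}
An \emph{$(i,j)$-crossing} is a $1$-chain in $Q\cap\pi^{-1}(T_{ij})$ from a vertex with $x=0$ to a vertex with $x=NL$.

\medskip
\noindent{\bf Claim 1:} There exist $i,j\in[N]$ for which there is no $(i,j)$-crossing.

\noindent{\bf Proof of Claim 1:}
Suppose not, and choose one crossing for each pair $(i,j)$.
Both ends of a crossing are terminals.
The value of $y$ at its first end determines $i$, and the value of $y$ at its last end determines $j$.
Joining the two ends of each chosen crossing by an edge therefore gives a bipartite graph on the terminals with $N^2$ distinct edges.
By (ii), \eqref{e:N} and Theorem~\ref{t:KST}, this graph contains a copy of $K_{t,t}$, with one side at $x=0$ and the other at $x=NL$.

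Each pair $(i,j)$ contributes only one edge.
So the $t$ vertices on the first side have distinct indices $i$, and the $t$ vertices on the second side have distinct indices $j$.
Consider two disjoint edges of the copy, and a vertex from each of the two corresponding crossings.
By Lemma~\ref{l:tubes}, some coordinate of $\pi$ differs by at least $2$ on these vertices.
Each coordinate of $\pi$ is $1$-Lipschitz, so the vertices are distinct and non-adjacent in $J$.
As $J$ is an induced subgraph of $\Gamma(X)$, their distance in $X$ exceeds $2$.
Hence the $t^2$ crossings form a $1$-weave of order $t$, a contradiction.
$\Box$
\medskip

Fix $i,j$ as in Claim 1, and for $v\in Q$ define
$$\zeta(v)=\min\{z_i(x(v)),\varphi_2(v)\}\qquad\text{and}\qquad\chi(v)=y(v)-y_{ij}(x(v)).$$
On $J[Q]$, the function $\zeta$ is $1$-Lipschitz and $\chi$ is $2$-Lipschitz.

We make these choices separately for every component of $J[U_3]$, so that $x$, $\chi$ and $\zeta$ are defined on all of $U_3$.
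Put $\zeta=0$ on $U_1\cup U_2$.
If $v\in U_3$ has a neighbor in $U_1$, then $\varphi_1(v)=1$, so $x(v)<0$ and $\zeta(v)=0$.
If $v\in U_3$ has a neighbor in $U_2$, then $\zeta(v)\le\varphi_2(v)=1$.
Hence $\zeta:V(J)\to\{0,\dots,7\}$ is $1$-Lipschitz.

Let $W$ be as in the statement, and partition it into the four sets
\begin{align*}
E_1&=W\cap\big(U_1\cup\{v\in U_3:x(v)<0\}\big),\\
E_2&=W\cap\{v\in U_3:x(v)\ge0,\ 0\le\chi(v)\le1\},\\
E_3&=W\cap\big(U_2\cup\{v\in U_3:x(v)\ge0,\ \chi(v)<0\}\big),\\
E_4&=W\cap\{v\in U_3:x(v)\ge0,\ \chi(v)\ge2\}.
\end{align*}
Let $W'=E_1\cup E_2$ and $W''=E_3\cup E_4$.

Suppose that $v\in E_2\cup E_4$ lies in the component $Q$, with chosen parameters $x_0,y_0,i,j$.
Then $\varphi_1(v)\ge x_0\ge5$ and $\varphi_2(v)\ge y_0+3\ge8$.
So $v$ has no neighbor in $U_1\cup U_2$, and $\zeta(v)=z_i(x(v))$.
Therefore
\begin{itemize}
\item[(iii)] every neighbor in $J$ of a vertex of $(E_2\cup E_4)\cap Q$ lies in $Q$, and $\pi(E_2\cap Q)\subseteq T_{ij}$.
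\end{itemize}

\noindent{\bf Claim 2:} Every $1$-component of $W''$ has at most $b$ points.

\noindent{\bf Proof of Claim 2:}
By (iii), a neighbor of a vertex of $E_4$ lies in the same component of $J[U_3]$, and so it has $\chi\ge0$.
Thus no edge joins $E_3$ to $E_4$.
We have $E_4\subseteq U_3$.
We also have $E_3\subseteq F_2$, because $\varphi_2\le2N^2+6N\le19N^2$ on $E_3$.
The claim follows from (i).
$\Box$
\medskip

\noindent{\bf Claim 3:} Every $1$-component of $W'$ has at most $b$ points.

\noindent{\bf Proof of Claim 3:}
Let $P$ be a $1$-component of $W'$.
If $P\subseteq F_1$, then we are done by (i).
Otherwise, choose $v\in P$ with $\varphi_1(v)>19N^2$.
Since $\varphi_1<2N^2$ on $E_1$, we have $v\in E_2\cap Q$ for some component $Q$, and $x(v)>17N^2>NL$.
By (i), it suffices to show that $P\subseteq E_2\cap Q$.

Suppose not.
Follow a $1$-chain in $P$ from $v$ up to its first vertex $v'$ outside $E_2\cap Q$.
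By (iii), $v'\in Q$.
Hence $v'\in E_1\cap Q$, and so $x(v')<0$.
The value of $x$ changes by at most $1$ at each step.
So the part of the chain before $v'$ contains a vertex with $x=NL$ and a vertex with $x=0$.
By (iii), this part lies in $Q\cap\pi^{-1}(T_{ij})$.
It therefore contains an $(i,j)$-crossing, contrary to the choice of $i$ and $j$.
$\Box$
\medskip

Claims 2 and 3 complete the proof.
\end{proof}

\section{Tightness of bounds}\label{s:tight}

The hexagonal lattice is planar and cubic, and it is quasi-isometric to $\mathbb{R}^2$, which has asymptotic dimension $2$ \cite{G93}.
In a graph, a $K$-fat $H$ minor with $K\geq1$ yields an ordinary $H$ minor.
So for every non-planar $H$ and all $K\ge1$ and $\Delta\ge3$, the class in Theorem~\ref{t:degree} has asymptotic dimension exactly $2$.
For the same reason, three colors are needed in Theorem~\ref{t:main}, and the threshold $3$ in Corollary~\ref{c:embed} cannot be lowered.

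The excluded fat minor enters the proof twice, in Lemma~\ref{l:sep} and in Lemma~\ref{l:wall}, and the second use cannot be avoided.
Indeed, let $G$ be a graph of bounded degree quasi-isometric to hyperbolic $3$-space.
Its $n$-vertex subgraphs have balanced separators of size $O(\sqrt n)$ \cite{BST12}, just as planar graphs do, but $G$ has asymptotic dimension $3$ \cite{G93}.
So separators of the size given by Lemma~\ref{l:sep} do not by themselves imply the bound $2$.

Finally, the constant $C$ in Theorem~\ref{t:main} must depend on $D$, since it counts points.
A positive answer to Question~\ref{q:main} in full would follow from a bound on the \emph{diameter} of the monochromatic $r$-components that is independent of $D$.
Our argument does not provide such a bound.
It does show that, in any graph of asymptotic dimension at least $3$ excluding a fat minor, no subspace of bounded geometry can witness that dimension.

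\end{document}
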